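\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Injectivity radius, the first Neumann eigenvalue and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first nonzero Neumann eigenvalue $\mu_1(B)$ of a geodesic ball $B$ of radius $R\le \inj(M)/2$ in a complete Riemannian $n$-manifold $M$. The hemisphere suggests the inequality
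\[
R^2\mu_1(B)\le n\pi^2/4,
\]
which has been conjectured for surfaces and is known for them up to a constant. We show that for $n\ge4$ it fails with every constant, even on Cartan--Hadamard manifolds. We also find what replaces it: the supremum of $R^2\mu_1(B)$ over balls of volume at most $vR^n$ has exact order $(\log v)^2$. The hemisphere bound fails already for nonpositively curved balls which are flat outside an arbitrarily thin collar.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n\ge2$ with injectivity radius $\inj(M)$, and let $B=B(p,R)$ be a geodesic ball with $R\le\inj(M)/2$. We write $|B|$ for its volume, $\lambda_1(B)$ for its first Dirichlet eigenvalue, and
\[
\mu_1(B):=\inf\left\{\frac{\int_B|\nabla u|^2dV}{\int_Bu^2dV}:\ u\in W^{1,2}(B),\ \int_Bu\,dV=0,\ u\not\equiv0\right\}
\]
for its first nonzero Neumann eigenvalue.

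Much of the geometry of such a ball is controlled by its radius, with no assumption on the curvature. Croke \cite{Croke80} proved that
\begin{equation}\label{eq:Croke}
|B|\ge c_nR^n\qquad\text{and}\qquad\lambda_1(B)\ge n\left(\frac{\pi}{2R}\right)^2,
\end{equation}
where $c_n>0$ depends only on $n$. The second inequality is an equality for the round hemisphere. The hemisphere also satisfies $\mu_1=\lambda_1$, so the natural Neumann counterpart is
\begin{equation}\label{eq:conj}
\mu_1(B)\le n\left(\frac{\pi}{2R}\right)^2.
\end{equation}
For surfaces, Croke \cite{Croke09} obtained \eqref{eq:conj} with a slightly larger constant. Chambers, Croke, Liokumovich and Wen \cite{CCLW} proved \eqref{eq:conj} for surfaces when $R$ is less than half the convexity radius, and recorded it as a conjecture for $R\le\inj(M)/2$. In higher dimensions, as far as we know, even the weaker bound
\begin{equation}\label{eq:weak}
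\mu_1(B)\le C_nR^{-2}
\end{equation}
has been neither proved nor disproved. The upper bounds for eigenvalues in terms of the injectivity or convexity radius due to Berger \cite{Berger}, Croke \cite{Croke80} and Kokarev \cite{Kokarev} all contain a positive power of the volume.

The question is of particular interest on Cartan--Hadamard manifolds, i.e., complete simply connected manifolds of nonpositive sectional curvature, where both radii are infinite. Under an upper curvature bound, comparison theorems for geodesic balls were obtained by Escobar \cite{Escobar} for the Steklov problem and by Li--Wang--Wu \cite{LWW} for the Robin and Neumann problems. For $n\ge4$ they require an additional hypothesis on the ball. Wang \cite{Wang} extended the Szeg\H{o}--Weinberger inequality \cite{Weinberger} to this setting, with a constant which involves a lower bound for the Ricci curvature.

We shall show that \eqref{eq:conj} and \eqref{eq:weak} are both false in every dimension $n\ge4$. Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$.

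\begin{theorem}\label{th:main}
Let $n\ge4$. There are constants $c,v_0>0$, depending only on $n$, such that the following statements hold.
\begin{itemize}
\item[$(1)$] For every $v\ge v_0$ there is an $n$-dimensional Cartan--Hadamard manifold containing a geodesic ball $B$ of radius $1$ with
\[
|B|\le v,\qquad \mu_1(B)\ge c\,(\log v)^2.
\]
\item[$(2)$] For every $\varepsilon\in(0,1)$ there is an $n$-dimensional Cartan--Hadamard manifold containing a geodesic ball $B=B(p,1)$ such that $B(p,1-\varepsilon)$ is flat and
\[
\mu_1(B)\ge j_{n/2-1}^2-\varepsilon.
\]
\item[$(3)$] Let $B$ be one of these balls. Every closed $n$-manifold carries metrics of arbitrarily large injectivity radius which contain a geodesic ball of radius $1$ isometric to $B$.
\end{itemize}
\end{theorem}

\begin{remark}
$(a)$ The function $u=\cos(\pi|x|/2)$ satisfies $-\Delta u>(n\pi^2/4)u$ on $\{0<|x|<1\}\subset\R^n$, so that $j_{n/2-1}^2>n\pi^2/4$. Hence $(2)$ also contradicts \eqref{eq:conj}.

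$(b)$ The examples cannot be centrally symmetric. Indeed, let $q$ be the centre of mass of a ball $B=B(p,R)$ in a Cartan--Hadamard manifold. The classical choice of the components of the $1$-Lipschitz map $\exp_q^{-1}$ as test functions gives
\[
\mu_1(B)\int_B\mathrm{dist}(q,\cdot)^2\,dV\le n|B|.
\]
If $q=p$, volume comparison shows that the integral is at least $\frac{n}{n+2}R^2|B|$. Then $R^2\mu_1(B)\le n+2<n\pi^2/4$.
\end{remark}

The rate in Theorem \ref{th:main}\,(1) cannot be improved, whatever the curvature. This follows from \eqref{eq:Croke} by means of exponential test functions, as in Brooks \cite{Brooks}.

\begin{proposition}\label{prop:upper}
For every $n\ge2$ there is a constant $C_n$ such that every ball $B$ of radius $R\le\inj(M)/2$ in a complete $n$-manifold satisfies
\[
R^2\mu_1(B)\le C_n\log^2\left(2+\frac{|B|}{R^n}\right).
\]
\end{proposition}

Let $\mathfrak M_n(v)$ be the supremum of $R^2\mu_1(B)$ over all complete $n$-manifolds $M$ and all balls $B\subset M$ of radius $R\le\inj(M)/2$ with $|B|\le vR^n$. Theorem \ref{th:main} and Proposition \ref{prop:upper} determine its order.

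\begin{corollary}\label{cor:order}
If $n\ge4$, then $\mathfrak M_n(v)\asymp(\log v)^2$ as $v\to+\infty$. The same is true if $M$ ranges only over Cartan--Hadamard manifolds, or only over the metrics on a given closed manifold.
\end{corollary}

A unit ball in a Cartan--Hadamard manifold has at least Euclidean volume. So there is no inequality of Szeg\H{o}--Weinberger type with a dimensional constant, even for balls.

\begin{corollary}
If $n\ge4$, then $\mu_1(B)|B|^{2/n}$ is unbounded on the class of geodesic balls in $n$-dimensional Cartan--Hadamard manifolds.
\end{corollary}

Our construction does not decide \eqref{eq:conj} for $n=2,3$, nor \eqref{eq:weak} for $n=3$.

\subsection*{Outline of the proof}
We start from a large ball in $\Hyp^{n-2}\times\Hyp^2$ or in $\R^n$, and stretch the metric inside a thin collar of its boundary. The stretching multiplies the volume element by a huge weight, which decays exponentially away from one point. One family of directions is stretched on one part of the sphere and another family on the rest. This keeps the spectral gap of the sphere bounded below. The curvature created in this way is only polynomial in the logarithm of the weight. Hence the collar can be nonpositively curved and still carry most of the volume. A Hardy type inequality along the radii then transfers the gap to the ball.

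Several ingredients have predecessors. Metrics with large first eigenvalue and fixed volume exist in all dimensions $\ge3$, by Colbois--Dodziuk \cite{CD}. The exchange of stretched directions imitates the geometry of $\mathrm{Sol}\subset\Hyp^2\times\Hyp^2$, which contains large subsets with good Poincar\'e inequalities (see Hume--Mackay--Tessera \cite{HMT}). Deducing a spectral gap from a drift and a local Poincar\'e inequality is the Lyapunov method of \cite{BBCG}. The use of a rapidly growing warping factor to produce negative curvature goes back to Bishop--O'Neill \cite{BO}, see also Farrell--Jones \cite{FJ}.

\section{Proof of Theorem \ref{th:main}}

In this section $n\ge4$, $a:=n-3\ge1$, and $R\ge10$ is a parameter. The constants $c,C,C_1,C_2$, as well as those implicit in $\asymp$, are positive and depend only on $n$. We treat two cases together:
\begin{align*}
\text{the hyperbolic case:}\qquad&M_0=\Hyp^{a+1}\times\Hyp^2,\qquad\sn t=\sinh t;\\
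\text{the flat case:}\qquad&M_0=\R^{a+1}\times\R^2,\qquad\ \sn t=t.
\end{align*}
In both cases $0\le\sn''\le\sn$ and $0<\sn'/\sn\le\coth$ on $(0,+\infty)$.

\subsection{A metric on the sphere}
Write the points of the unit sphere $\Sph\subset\R^{a+1}\times\R^2$ as
\[
\omega=(x\sin z,\ e^{iy}\cos z),\qquad z\in[0,\pi/2],\quad x\in\Sph^a,\quad y\in\R/2\pi\mathbb Z.
\]
In polar coordinates the metric of $M_0$ is $dr^2+g_r$, where
\[
g_r=r^2dz^2+\sn^2(r\sin z)\,dx^2+\sn^2(r\cos z)\,dy^2
\]
and $dx^2$ is the round metric of $\Sph^a$. The shape operator $A_r=\frac12g_r^{-1}\partial_rg_r$ is scalar in each of the three directions $z$, $x$, $y$. Its eigenvalues are $1/r$ in the flat case, and $1/r$, $\sin z\coth(r\sin z)$, $\cos z\coth(r\cos z)$ in the hyperbolic case. Thus
\begin{equation}\label{eq:A}
\frac1r\le A_r\le1+\frac1r,\qquad \partial_rA_r+A_r^2\ge0,
\end{equation}
and
\begin{equation}\label{eq:trA}
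\tr A_r\ge\sin z+\cos z\ge1\qquad\text{in the hyperbolic case.}
\end{equation}

Set $s=Rz$, $P(s)=\sn(R\sin(s/R))$ and $Q(s)=\sn(R\cos(s/R))$, so that
\[
g_R=ds^2+P(s)^2dx^2+Q(s)^2dy^2.
\]
Let $\Sigma$ be the surface of revolution with metric $ds^2+Q(s)^2dy^2$, $|s|\le\pi R/2$. It is the sphere of radius $R$ in $\R\times\Hyp^2$ or in $\R^3$. Hence it is smooth and closed, and its diameter is at most $\pi R$. Since $Q''\le Q$, its curvature is at least $-1$.

Let $d$ be the distance in $\Sigma$ from the point $o$ with $s=2$, $y=0$. Through $\omega\mapsto(s,y)$ we regard $d$ as a function on $\Sph$. It is $1$-Lipschitz for $g_R$, hence $e^R$-Lipschitz for the round metric. Mollifying on the round sphere at scale $e^{-R}$, we get $\tilde d\in C^\infty(\Sph)$ with
\begin{equation}\label{eq:dtilde}
|\tilde d-d|\le1,\qquad0\le\tilde d\le\pi R,\qquad\|\tilde d\|_{C^2(\Sph)}\le e^{CR}.
\end{equation}
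For a parameter $L\ge2\pi nR$, which will be fixed later, put
\[
W:=2L-2n\tilde d,\qquad\text{so that}\quad L\le W\le2L.
\]
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$, and let
\[
\alpha:=\frac{\chi(s)W}{a},\qquad\beta:=(1-\chi(s))W.
\]
Let $U$ be the field of endomorphisms of $T\Sph$ which equals $0$, $\alpha$, $\beta$ in the directions $z$, $x$, $y$ respectively. It is smooth, because $\alpha$ vanishes near $z=0$ and $\beta$ vanishes near $z=\pi/2$. It commutes with $A_r$, and
\begin{equation}\label{eq:U}
0\le U\le2L,\qquad\tr U=W.
\end{equation}
For $t\ge0$ define the smooth metric
\[
g_{r,t}:=g_r(e^{2tU}\cdot,\cdot)=r^2dz^2+e^{2t\alpha}\sn^2(r\sin z)\,dx^2+e^{2t\beta}\sn^2(r\cos z)\,dy^2.
\]
Its volume element is $e^{tW}$ times that of $g_r$.

\begin{lemma}\label{lm:gap}
The first nonzero eigenvalue of the Laplacian of $h:=g_{R,1}$ is at least $c$, uniformly in $R$ and $L$.
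\end{lemma}

\begin{proof}
By \eqref{eq:dtilde} we have $dV_h\asymp e^{2L}d\nu$, where
\[
d\nu:=e^{-2nd}P^aQ\,ds\,dx\,dy.
\]
Since $\alpha=0$ for $s\le1$ and $\beta=0$ for $s\ge2$, every $u\in C^\infty(\Sph)$ satisfies
\[
|\nabla u|_h^2\ge\Gamma(u):=u_s^2+\mathbf 1_{\{s\le1\}}P^{-2}|\nabla_xu|^2+\mathbf 1_{\{s\ge2\}}Q^{-2}u_y^2.
\]
Put $\mathcal E=\int_\Sph\Gamma(u)\,d\nu$. It is enough to show that $\int_\Sph u^2d\nu\le C\mathcal E$ after a suitable constant has been subtracted from $u$.

\medskip
\emph{Step 1: a cell near $o$.}
On $[0,4]$ we have $Q\ge Q(4)\ge9$ and $|Q'/Q|\le2$, so that $Q\asymp Q(4)$. Let $\eta=Q(4)y$ and
\[
D:=\{1/2\le s\le4,\ x\in\Sph^a,\ |\eta|\le2\}.
\]
On $D$ we have $d\le8$ and $P\asymp1$. Hence $d\nu\asymp ds\,dx\,d\eta$ and
\[
\Gamma(u)\asymp u_s^2+\mathbf 1_{\{s\le1\}}|\nabla_xu|^2+\mathbf 1_{\{s\ge2\}}u_\eta^2\qquad\text{on }D.
\]
In this step all norms are taken in $L^2(ds\,dx\,d\eta)$. Let $E_s,E_x,E_\eta$ be the operators of averaging in one variable on $D$, and let $\bar u=E_su$. The Poincar\'e inequality on an interval gives $\|u-\bar u\|_D^2\le C\mathcal E$.

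Let $D'=D\cap\{s\le1\}$. Since $\bar u$ does not depend on $s$, the Poincar\'e inequality on $\Sph^a$ gives
\[
\|(1-E_x)\bar u\|_D^2=7\|(1-E_x)\bar u\|_{D'}^2\le14\|(1-E_x)u\|_{D'}^2+14\|u-\bar u\|_{D'}^2\le C\mathcal E.
\]
Using $D\cap\{s\ge2\}$ instead of $D'$, we get $\|(1-E_\eta)\bar u\|_D^2\le C\mathcal E$. Now
\[
u-E_xE_\eta\bar u=(u-\bar u)+(1-E_x)\bar u+E_x(1-E_\eta)\bar u.
\]
After subtracting the constant $E_xE_\eta\bar u$ from $u$, we therefore have
\begin{equation}\label{eq:step1}
\int_Du^2d\nu\le C\mathcal E.
\end{equation}

\medskip
\emph{Step 2: the region $s\ge2$.}
Let $\Sigma_+=\Sigma\cap\{s\ge2\}$. The function $Q$ is even and decreases in $|s|$. Hence $(s,y)\mapsto(\max\{|s|,2\},y)$ is a $1$-Lipschitz retraction of $\Sigma$ onto $\Sigma_+$. So if a point of $\Sigma_+$ is not in the cut locus of $o$, the unique shortest path joining it to $o$ lies in $\Sigma_+$. In geodesic polar coordinates $(\varrho,\theta)$ about $o$, the set $\Sigma_+$ thus has the form $\{0<\varrho<\ell(\theta)\}$ up to a null set, where $\ell(\theta)\ge0$ is at most the cut distance.

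The area element $b\,d\varrho\,d\theta$ of $\Sigma$ satisfies $\partial_\varrho\log b\le\coth\varrho$, by the curvature bound. Moreover $|P'/P|\le\coth1<2$ on $\Sigma_+$. We can therefore write $d\nu=w\,d\varrho\,d\theta\,dx$ on $\{s\ge2\}$, where $w=e^{-2n\varrho}P^ab$ and
\[
\partial_\varrho\log w\le-2n+2a+2=-4,\qquad1\le\varrho<\ell(\theta).
\]
Fix $\theta$ and $x$, and let $F=\min\{1,(\varrho-1)_+\}\,u$. We integrate by parts and drop the boundary term at $\ell$, which has the right sign:
\[
4\int_0^\ell F^2w\,d\varrho\le-\int_0^\ell F^2w'\,d\varrho\le2\int_0^\ell FF'w\,d\varrho.
\]
By the Cauchy--Schwarz inequality, $\int F^2w\le\frac14\int F'^2w$. Consequently
\[
\int_0^\ell u^2w\,d\varrho\le\frac32\int_0^{\min\{\ell,2\}}u^2w\,d\varrho+\frac12\int_0^\ell u_\varrho^2w\,d\varrho.
\]
On $\Sigma_+$ we have $u_\varrho^2\le\Gamma(u)$. A path of length at most $2$ issuing from $o$ stays in $\{0\le s\le4\}$, where $Q\ge Q(4)$. Hence the set $\{s\ge2,\ \varrho\le2\}\subset\Sph$ is contained in $D$. Integrating in $\theta$ and $x$ and using \eqref{eq:step1}, we obtain
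\begin{equation}\label{eq:step2}
\int_{\{s\ge2\}}u^2d\nu\le C\mathcal E.
\end{equation}

\medskip
\emph{Step 3: the region $s\le2$.}
Fix $x$ and $y$. Since $P$ is increasing, for $0\le s\le2\le s'\le3$ we have
\[
u(s)^2P(s)^a\le2u(s')^2P(s')^a+6\int_0^3u_s^2P^a\,ds.
\]
The function $e^{-2nd}Q$ varies by at most a factor $C$ as $s$ runs over $[0,3]$. Integration in $s,s',x,y$ therefore gives
\[
\int_{\{s\le2\}}u^2d\nu\le C\int_{\{2\le s\le3\}}u^2d\nu+C\mathcal E.
\]
Together with \eqref{eq:step2}, this proves the lemma.
\end{proof}

The metric $h$ is exponentially large in $L$. The next lemma shows that its curvature is only polynomially large.

\begin{lemma}\label{lm:bounds}
There is a constant $C_1$, independent of $R$ and $L$, with the following property. Let $R\le r\le R+3$ and $0\le t\le1+16L$. Then the absolute values of the sectional curvatures of $g_{r,t}$, and the norms $|\nabla A_r|$ and $|\nabla U|$ computed with $g_{r,t}$, are at most
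\[
\Lambda:=e^{C_1R}L^4.
\]
\end{lemma}

\begin{proof}
We cover $\Sph$ by three regions. On each of them we use coordinates which are divided into blocks:
\begin{itemize}
\item on $\{z<1/R\}$, the blocks $x\sin z\in\R^{a+1}$ and $y$;
\item on $\{1/(2R)<z<\pi/3\}$, the blocks $z$, $x$ and $y$;
\item on $\{z>\pi/4\}$, the blocks $e^{iy}\cos z\in\R^2$ and $x$.
\end{itemize}
Here $x$ and $y$ are read in fixed finite atlases of relatively compact charts. In these coordinates the matrices of $g_r$ and $A_r$ are block diagonal, say $g_r=\bigoplus_i\gamma_i$. The field $U$ is a scalar $u_i\ge0$ on the $i$-th block. Thus $g_{r,t}=\bigoplus_ie^{2tu_i}\gamma_i$.

The parametrizations have bounded derivatives, and in each of them the matrix of the round metric is at least $cR^{-2}$. In normal coordinates the metric of $M_0$ dominates the Euclidean one, and on $\{r\le R+3\}$ its derivatives up to order three are at most $e^{CR}$. Hence $g_r$, $g_r^{-1}$ and $A_r$ have $C^2$ norm at most $e^{CR}$ in our charts. By \eqref{eq:dtilde}, the $u_i$ have $C^2$ norm at most $e^{CR}L$.

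Fix a point $q$ and multiply the coordinates of the $i$-th block by the constant $e^{tu_i(q)}\ge1$. This does not increase any partial derivative. It does not change the matrices of $A_r$ and $U$, since they are block diagonal. The matrix of $g_{r,t}$ becomes
\[
\bigoplus_ie^{2t(u_i-u_i(q))}\gamma_i.
\]
At $q$, this matrix and its inverse are bounded by $e^{CR}$. Its first derivatives at $q$ are bounded by $e^{CR}L^2$, and its second derivatives by $e^{CR}L^4$. The Christoffel symbols at $q$ are therefore at most $e^{CR}L^2$. The coordinate formulas for the curvature and for covariant derivatives now give the assertion.
\end{proof}

From now on we fix
\[
L:=\max\{2\pi n,4C_1\}\,R,\qquad\kappa:=20\Lambda,\qquad\tau:=\frac1{\kappa L}.
\]
Then $L\ge250$ and $e^{C_1R}\le e^{L/4}$. It follows that $(R+1)\kappa L\le20L^6e^{L/4}\le e^{L/2}$, i.e.,
\begin{equation}\label{eq:choice}
(R+1)e^{-L/2}\le\tau.
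\end{equation}

\subsection{The Cartan--Hadamard metric}
Let $R_*:=R+3/\kappa$, and note that $R_*+16L/\kappa\le R+1$. Choose smooth functions $\varphi,\rho,t$ of $r\ge0$ as follows.
\begin{itemize}
\item[(i)] $\varphi=0$ on $[0,R]$, $\varphi$ is convex on $[0,R+3]$, and $\varphi'=\kappa$ on $[R+1/\kappa,R+3]$. On $[R+3,+\infty)$ the function $e^\varphi$ is convex, and it is affine for large $r$.
\item[(ii)] $\rho(r)=r$ on $[0,R+1]$, $\rho$ is constant on $[R+3,+\infty)$, and everywhere $0\le\rho'\le1$ and $|\rho''|\le1$.
\item[(iii)] $t=0$ on $[0,R+1/\kappa]$, $t(r)=1-\kappa(R_*-r)$ on $[R_*-1/(2\kappa),R_*]$, $t$ is constant on $[R+1,+\infty)$, and everywhere
\[
0\le t\le1+16L,\qquad0\le t'\le\kappa,\qquad t''\ge-\frac{\kappa^2}{8L}.
\]
\end{itemize}
To obtain $t$, round off the corner of the convex function $(1-\kappa(R_*-r))_+$, and then let $t'$ decrease from $\kappa$ to $0$ on $[R_*,R_*+16L/\kappa]$. In polar coordinates on $\R^n$ define
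\begin{equation}\label{eq:G}
G:=dr^2+\gamma_r,\qquad\gamma_r:=e^{2\varphi(r)}g_{\rho(r),t(r)}.
\end{equation}
This metric agrees with that of $M_0$ for $r\le R$. Hence it is smooth and complete, and $r$ is the distance from the origin.

\begin{lemma}\label{lm:curv}
The sectional curvature of $G$ is nonpositive.
\end{lemma}

\begin{proof}
Let $S=\frac12\gamma_r^{-1}\partial_r\gamma_r$. Then
\begin{equation}\label{eq:S}
S=\varphi'+\rho'A_\rho+t'U,
\end{equation}
and the three terms are commuting nonnegative self-adjoint operators.

Every tangent $2$-plane has an orthonormal basis of the form $X$, $\cos\vartheta\,Y+\sin\vartheta\,\partial_r$, where $X,Y$ are orthonormal and tangent to a level set of $r$. By the Gauss, Codazzi and Riccati equations, its curvature is
\begin{equation}\label{eq:K}
K=\cos^2\vartheta\,\bigl(K_{\gamma_r}-\delta(S)\bigr)+2\cos\vartheta\sin\vartheta\,T-\sin^2\vartheta\,\bigl\langle(\partial_rS+S^2)X,X\bigr\rangle.
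\end{equation}
Here $K_{\gamma_r}$ is the intrinsic curvature of the plane spanned by $X$ and $Y$, and
\[
\delta(S)=\langle SX,X\rangle\langle SY,Y\rangle-\langle SX,Y\rangle^2,\qquad T=\bigl\langle(\nabla_XS)Y-(\nabla_YS)X,X\bigr\rangle,
\]
where $\nabla$ is the connection of $\gamma_r$.

Suppose first that $R\le r\le R+1/\kappa$. Then $\gamma_r=e^{2\varphi}g_r$ and $S=A_r+\varphi'$. The vectors $X_0=e^\varphi X$ and $Y_0=e^\varphi Y$ are orthonormal for $g_r$. Let $K_{g_r}$, $\delta(A_r)$ and $T_0$ be the corresponding quantities in $M_0$. Since $\varphi,\varphi',\varphi''\ge0$ and $A_r>0$, we have
\[
K_{\gamma_r}-\delta(S)\le e^{-2\varphi}\bigl(K_{g_r}-\delta(A_r)\bigr),\qquad T=e^{-\varphi}T_0,\qquad\partial_rS+S^2\ge\partial_rA_r+A_r^2.
\]
Put $Z_0=e^{-\varphi}\cos\vartheta\,Y_0+\sin\vartheta\,\partial_r$. Comparing \eqref{eq:K} with the same formula in $M_0$, we see that $K$ is at most $|Z_0|^2$ times the curvature of $M_0$ on the plane spanned by $X_0$ and $Z_0$. Thus $K\le0$.

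Suppose next that $R+1/\kappa\le r\le R+3$. Then $\varphi'=\kappa$, so that $\delta(S)\ge\kappa^2$. By \eqref{eq:A} and \eqref{eq:U},
\[
\partial_rS+S^2\ge\kappa^2+\rho'^2\bigl(\partial_\rho A_\rho+A_\rho^2\bigr)+\rho''A_\rho+t''U\ge\kappa^2-2-\frac{\kappa^2}4\ge\frac{\kappa^2}2.
\]
Since $\varphi\ge0$, Lemma \ref{lm:bounds} gives $K_{\gamma_r}\le\Lambda$ and $|T|\le2(1+\kappa)\Lambda\le4\kappa\Lambda$. As $\kappa=20\Lambda$, it follows that
\[
K\le-\frac{\kappa^2}2+\Lambda+4\kappa\Lambda<0.
\]

Finally, for $r\ge R+3$ we have $G=dr^2+f(r)^2h_\infty$, where $f=e^\varphi$ and $h_\infty$ is a fixed metric of curvature at most $\Lambda$. Here $T=0$, $f'\ge\kappa$ and $f''\ge0$. Hence
\[
K\le\cos^2\vartheta\,\frac{\Lambda-f'^2}{f^2}-\sin^2\vartheta\,\frac{f''}f\le0.\qedhere
\]
\end{proof}

\subsection{The Neumann eigenvalue}
Let $B_*=\{r<R_*\}$ be the ball of radius $R_*$ in $(\R^n,G)$. Set
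\[
H:=\begin{cases}2&\text{in the hyperbolic case},\\ R_*/j_{n/2-1}&\text{in the flat case}.\end{cases}
\]

\begin{lemma}\label{lm:ball}
We have $\mu_1(B_*)\ge(H+C)^{-2}$ and $|B_*|\le e^{C_2R}$.
\end{lemma}

\begin{proof}
Write $dV=\Theta(r,\omega)\,dr\,d\omega$. Primes will denote derivatives in $r$. By \eqref{eq:S},
\begin{equation}\label{eq:Theta}
\frac{\Theta'}{\Theta}=(n-1)\varphi'+\tr A_r+t'W\ge\tr A_r,\qquad0<r\le R_*.
\end{equation}
In particular $\Theta$ is increasing in $r$. Let $r_1=R_*-1/(2\kappa)$. On $[r_1,R_*]$ we have $\Theta'/\Theta\ge\kappa L=1/\tau$, and therefore $\Theta(r_1,\omega)\le e^{-L/2}\Theta(R_*,\omega)$. In view of \eqref{eq:choice}, every $\omega$ satisfies
\begin{equation}\label{eq:heavy}
\int_0^{R_*}\Theta\,dr\le(R+1)\Theta(r_1,\omega)+\tau\Theta(R_*,\omega)\le2\tau\Theta(R_*,\omega).
\end{equation}

Consider the interval $I=[R_*-\tau,R_*]\subset[r_1,R_*]$. On it we have $0\le\varphi\le3$ and $1-1/L\le t\le1$. We also have $g_R\le g_r\le e^4g_R$ there, by \eqref{eq:A}. Since $0\le U\le2L$, this gives
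\begin{equation}\label{eq:shell}
\gamma_r\asymp h,\qquad\Theta(r,\omega)\,d\omega\asymp dV_h,\qquad r\in I.
\end{equation}
By \eqref{eq:heavy} and \eqref{eq:shell},
\[
|B_*|\le C\int_\Sph dV_h\le Ce^{2L+(n-1)R}\le e^{C_2R}.
\]

Next we claim that, for each $\omega$ and each $F\in C^1([0,R_*])$ with $F(R_*)=0$,
\begin{equation}\label{eq:Hardy}
\int_0^{R_*}F^2\Theta\,dr\le H^2\int_0^{R_*}F'^2\Theta\,dr.
\end{equation}
This is the usual supersolution argument (cf. \cite{Cheng}, or \cite[\S\,4]{CCX}). In the hyperbolic case take $m=1/2$. In the flat case take $m=-\psi'/\psi$, where $\psi(r)=r^{1-n/2}J_{n/2-1}(r/H)$. This function is positive and decreasing on $[0,R_*)$ and has a simple zero at $R_*$. So $m\ge0$, and Bessel's equation reads
\[
m'+\frac{n-1}{r}\,m=m^2+H^{-2}.
\]
In both cases \eqref{eq:A}, \eqref{eq:trA} and \eqref{eq:Theta} give $(m\Theta)'\ge(m^2+H^{-2})\Theta$. Since $mF^2\Theta$ vanishes at both endpoints,
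\[
0\le\int_0^{R_*}(F'+mF)^2\Theta\,dr=\int_0^{R_*}F'^2\Theta\,dr-\int_0^{R_*}\bigl((m\Theta)'-m^2\Theta\bigr)F^2dr.
\]
This proves \eqref{eq:Hardy}.

Now let $u\in C^\infty(\overline{B_*})$. Define
\[
u_*(\omega):=u(R_*,\omega),\qquad\bar u(\omega):=\frac1\tau\int_Iu(r,\omega)\,dr,
\]
and let $u_0$ be the mean value of $\bar u$ with respect to $dV_h$. We regard $u_*$ and $\bar u$ as functions on $B_*$ which do not depend on $r$, and write $\|\cdot\|$ for the norm of $L^2(B_*)$. First, \eqref{eq:Hardy} gives
\[
\|u-u_*\|\le H\|\nabla u\|.
\]
Second, $(u_*-\bar u)^2\le\tau\int_Iu_r^2\,dr$. Together with \eqref{eq:heavy} and \eqref{eq:shell}, this gives
\[
\|u_*-\bar u\|^2\le C\tau^2\int_I\int_\Sph u_r^2\,dV_h\,dr\le C\|\nabla u\|^2.
\]
Third, \eqref{eq:heavy}, \eqref{eq:shell}, Lemma \ref{lm:gap} and Jensen's inequality give
\begin{align*}
\|\bar u-u_0\|^2&\le C\tau\int_\Sph(\bar u-u_0)^2dV_h\le C\tau\int_\Sph|\nabla\bar u|_h^2\,dV_h\\
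&\le C\int_I\int_\Sph|\nabla u(r,\cdot)|_h^2\,dV_h\,dr\le C\|\nabla u\|^2.
\end{align*}
By the triangle inequality $\|u-u_0\|\le(H+C)\|\nabla u\|$, which is the asserted bound for $\mu_1(B_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,(1) and (2)]
By Lemma \ref{lm:curv}, $(\R^n,R_*^{-2}G)$ is a Cartan--Hadamard manifold. In it $B_*$ becomes a ball $B$ of radius $1$, and Lemma \ref{lm:ball} gives
\[
|B|\le e^{C_2R},\qquad\mu_1(B)\ge\left(\frac{R_*}{H+C}\right)^2.
\]
For (1), use the hyperbolic case with $R=C_2^{-1}\log v$ and $v_0=e^{10C_2}$. Since $H=2$, we get $\mu_1(B)\ge c(\log v)^2$.

For (2), use the flat case. The concentric ball of radius $R/R_*\ge1-1/R$ is flat, and
\[
\mu_1(B)\ge\left(\frac1{j_{n/2-1}}+\frac CR\right)^{-2}.
\]
It remains to take $R$ large enough.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{th:main}\,(3)]
Let $M$ be one of the Cartan--Hadamard manifolds just constructed. The function $e^\varphi$ is eventually affine. Hence, outside a compact set, the metric of $M$ is a cone $d\varrho^2+\varrho^2\hat h$, where $\hat h$ is a metric on $\Sph$ and $\varrho$ is the distance from the origin plus a constant.

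Let $N$ be a closed $n$-manifold, and choose a coordinate ball $\{|\xi|<4\}\subset N$. Take a metric $G_N$ on $N\setminus\{\xi=0\}$ which equals this cone on $\{0<|\xi|\le3\}$, with $\varrho=|\xi|$. By compactness there is $\delta\in(0,1)$ such that the injectivity radius of $G_N$ is at least $\delta$ at every point of $N\setminus\{|\xi|<2\}$.

For large $\sigma$, the set $\{\varrho<\sigma\}\subset M$ contains both $B$ and the non-conical part of $M$. Cones are invariant under scaling, so the annulus $\{1\le|\xi|\le3\}$ with the metric $\sigma^2G_N$ is isometric to $\{\sigma\le\varrho\le3\sigma\}\subset M$. We may therefore replace $\sigma^2G_N$ on $\{|\xi|\le3\}$ by the metric of $\{\varrho\le3\sigma\}\subset M$. The result is a smooth metric on $N$ which contains $B$.

At points with $|\xi|\le2$ its injectivity radius is at least $\sigma$, because $M$ is a Cartan--Hadamard manifold. At all other points it is at least $\delta\sigma$. Since $\sigma$ is arbitrarily large, the assertion follows.
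\end{proof}

\section{Proof of Proposition \ref{prop:upper}}

Take a geodesic through the centre of $B$, and let $p_+$ and $p_-$ be its two points at distance $R/2$ from the centre. Then $\mathrm{dist}(p_+,p_-)=R$, so the balls $B(p_\pm,R/2)\subset B$ are disjoint. With $c_n$ as in \eqref{eq:Croke}, define $k>0$ by
\[
\bigl(e^{kR/4}-1\bigr)^2c_n(R/4)^n=|B|,
\]
and put
\[
u_\pm:=\left(e^{k(R/2-\mathrm{dist}(p_\pm,\cdot))}-1\right)_+.
\]
On $B(p_\pm,R/4)$ we have $u_\pm\ge e^{kR/4}-1$. Hence \eqref{eq:Croke} yields $\|u_\pm\|_{L^2(B)}\ge|B|^{1/2}$. Since $|\nabla u_\pm|\le k(u_\pm+1)$ a.e.,
\[
\|\nabla u_\pm\|_{L^2(B)}\le k\left(\|u_\pm\|_{L^2(B)}+|B|^{1/2}\right)\le2k\|u_\pm\|_{L^2(B)}.
\]
Some nonzero linear combination of $u_+$ and $u_-$ has mean zero on $B$. As $u_+u_-=0$, its Rayleigh quotient is at most $4k^2$. Therefore
\[
R^2\mu_1(B)\le64\log^2\left(1+2^n\sqrt{\frac{|B|}{c_nR^n}}\right)\le C_n\log^2\left(2+\frac{|B|}{R^n}\right).
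\]
This proves the proposition.\qed

\end{document}
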